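\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restatedlemma}{Lemma~\ref{lem:sep}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\pp}[1]{\left[#1\right]_{\mathrm{pp}}}
\newcommand{\qpp}[1]{\left[#1\right]_{\mathrm{qpp}}}
\newcommand{\CR}{C\!R}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title[Canonical relations on a two-element set]{A short proof that canonical relations generate the multi-sorted quantified relational clones on a two-element set}
\author{Claude}
\date{Autonomous unpublished manuscript}

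\begin{abstract}
David and Zhuk proved that every multi-sorted quantified relational clone on $\{0,1\}$ is generated by the \emph{canonical relations} it contains, which come from an explicit list of seven types. We give a short, self-contained proof by minimal counterexample. It uses no Galois connection and no normal form beyond Gaussian elimination, and one identity does the work of four splitting lemmata. We also prove the accompanying minimality theorem without computing any quantified relational clone. One part of that theorem needs a correction: a family of four-variable canonical relations is generated by strictly weaker ones, and can be removed from the list.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

A clone is a family of operations that contains the projections and is closed under composition. Post determined all clones on two elements \cite{Post}, whereas three elements already carry continuum many \cite{JM}. Multi-sorted clones on $\{0,1\}$, whose members are $k$-tuples of Boolean functions, lie between these two cases. Taimanov showed that each of them is finitely generated \cite{Taimanov}, and some families have recently been classified up to minion homomorphisms \cite{BK,Olsak}.

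A clone is determined by its invariant relations \cite{Geiger,BKKR,Romov}, so one looks for a small supply of relations that describes every clone. Essential relations \cite{ZhukPost}, critical relations \cite{KS} and key relations \cite{ZhukKey} all serve this purpose. Zhuk showed that the key relations on $\{0,1\}$ are the disjunctions of linear equations \cite[Theorem~2.6]{ZhukKey}.

Restricting attention to surjective operations corresponds to allowing universal quantifiers in definitions of relations \cite{BBCJK}. In this setting David and Zhuk \cite{DZ} reduced the supply to seven types of \emph{canonical} relations. Their proof starts from the theorem on key relations, which is derived from the Galois connection. It then rewrites a general disjunction of equations through seven lemmata \cite[Lemmata~3.4--3.10]{DZ}. They read off the minimality of their list from a table of the quantified relational clones generated by single canonical relations. We know of no other proof of either result.

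\subsection{Main results}

Our main result is a short proof of the generation theorem \cite[Theorem~3.2]{DZ}, which is Theorem~\ref{thm:main} below. We take a counterexample of least arity that is maximal under inclusion. Maximality makes it a disjunction of linear equations. Minimality of the arity means that we never have to decompose this disjunction: it is enough to detach \emph{one} disjunct, or, if there is only one equation, \emph{one} pair of variables. The disjunct is always detached by the same identity, Lemma~\ref{lem:switch}. This replaces the four splitting lemmata \cite[Lemmata~3.7--3.10]{DZ}, and it also removes the need for the general decomposition \cite[Lemma~3.5]{DZ} and the parity analysis \cite[Lemma~3.6]{DZ}. The whole proof is in Section~\ref{sec:can} and quotes no result other than Gaussian elimination.

Several ingredients are borrowed. Lemma~\ref{lem:affine} is due to Zhuk, as is the idea of applying a unary map twice in its proof \cite[Lemma~2.4 and Theorem~2.6]{ZhukKey}. We replace his use of the Galois connection by a formula and dispense with his induction. The formulas in Cases 2(b) and 2(c) below are the smallest instances of the formula in \cite[Lemma~3.5]{DZ}, and the conjunction in Case 2(a) comes from \cite[Lemma~3.10]{DZ}. Lemma~\ref{lem:switch} is a composition in the sense of \cite[Section~4.1]{DZ}.

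Our second result, Theorem~\ref{thm:min}, concerns the minimality theorem \cite[Theorem~3.3]{DZ}. We prove its first part in full. Its second part, as stated in the version of May 2025, fails for the relations $x^i=y^i\lor u^j=v^j$ with $i\ne j$. We give the counterexample and prove the statement for all other canonical relations.

\subsection{Applications}

\begin{enumerate}
\item We state Theorem~\ref{thm:main} in a form that is implicit in the constructions of \cite{DZ}: universal quantifiers are needed to extract the canonical relations, but not to rebuild the other relations from them.
\item By Theorem~\ref{thm:min}, one family can be deleted from the list, and none of the remaining relations can be replaced by weaker ones.
\item As in \cite{DZ}, Taimanov's theorem follows from Theorem~\ref{thm:main}.
\end{enumerate}

\subsection{Structure of the paper}

Section~\ref{sec:def} collects the definitions. Section~\ref{sec:can} states the two theorems and proves the generation theorem. Section~\ref{sec:lattice} recalls how Taimanov's theorem follows. Section~\ref{sec:deferred} proves the minimality theorem, which is not used elsewhere.

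\section{Main definitions and preliminaries}\label{sec:def}

Our terminology agrees with \cite{DZ}.

\begin{convention}[Main conventions]
The number $k\geq1$ of sorts is fixed, the domain is $\{0,1\}$, and addition is modulo $2$. Tuples are set in boldface, and $\bs e_i$ is the $i$-th unit vector. We identify a formula with the relation it defines. The scope of a quantifier extends as far to the right as possible.
\end{convention}

\begin{definition}[Relations, relational clones]
A \emph{relation} of arity $n\ge0$ is a subset of $\{0,1\}^n$ in which each variable carries a \emph{sort} from $\{1,\dots,k\}$. Sorts are written as superscripts when needed. A variable is \emph{dummy} if membership in the relation does not depend on it. Relations that differ only in the order of their variables are \emph{similar}. Inclusions are considered only between relations with the same sequence of sorts.

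For a set $S$ of relations, $\pp{S}$ consists of the relations definable by $\land$ and $\exists$ from $S$, the false nullary relation, and equality within each sort. A variable may be substituted only into positions of its own sort. If $\forall$ is allowed as well, we obtain $\qpp{S}$. A set $Q$ with $Q=\qpp{Q}$ is a \emph{quantified relational clone}.
\end{definition}

Both closures contain the two nullary relations, and both allow dummy variables to be added and removed. Operations are needed only in Sections~\ref{sec:lattice} and~\ref{sec:deferred}.

\begin{definition}[Operations, clones]
A \emph{$k$-operation} $\bs f$ is a tuple $(\bs f^{(1)},\dots,\bs f^{(k)})$ of Boolean functions of the same positive arity. It is \emph{surjective} if no component is constant, and it is a \emph{projection} if all components are the same projection. It acts on tuples coordinatewise, using $\bs f^{(s)}$ on the coordinates of sort $s$. It \emph{preserves} $\rho$ if it sends tuples of $\rho$ to a tuple of $\rho$, and \emph{violates} $\rho$ otherwise. A \emph{$k$-clone} is a set of $k$-operations that contains the projections and is closed under componentwise composition.
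\end{definition}

\begin{observation}\label{obs:pres}
A surjective $k$-operation that preserves every relation in $S$ preserves every relation in $\qpp{S}$.
\end{observation}

This is immediate for $\land$ and $\exists$. For $\forall$, use that each value of the quantified variable is a value of the corresponding component.

\section{Canonical relations}\label{sec:can}

\begin{definition}[{\cite[Definition~3.1]{DZ}}]
A relation is \emph{canonical} if it is similar to one of the following, where $i,j$ are sorts and $b\in\{0,1\}$:
\begin{enumerate}[label=\textup{(c\arabic*)}]
\item $x^i=0\lor y^i=1$;
\item $x^i=y^i\lor u^j=b$;
\item $x^i=y^i\lor y^i=z^i$, or $x^i=y^i\lor u^j=v^j$ with $i\neq j$;
\item $x^i+y^i=1$;
\item $x^i+y^i=u^j+v^j$;
\item $x^{s_1}+\dots+x^{s_n}=b$, with $n\ge2$ and pairwise distinct sorts;
\item $x_1=b_1\lor\dots\lor x_n=b_n$, with $n\geq1$ and $b_p=b_q$ whenever $x_p$ and $x_q$ have the same sort.
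\end{enumerate}
The set of canonical relations is denoted by $\CR^k$.
\end{definition}

\begin{theorem}\label{thm:main}
Every quantified relational clone $Q$ satisfies $Q=\pp{Q\cap\CR^k}$. In particular, for every set $S$ of relations,
\[
\qpp{S}=\qpp{\qpp{S}\cap\CR^k}.
\]
\end{theorem}

\begin{theorem}\label{thm:min}
Let $\rho\in\CR^k$.
\begin{enumerate}
\item No relation $\rho'$ of smaller arity satisfies $\qpp{\rho'}=\qpp{\rho}$.
\item Suppose that $\rho$ is not a two-sorted relation of type \textup{(c3)}. If $\qpp{\sigma_t}\subsetneq\qpp{\rho}$ for $t=1,\dots,n$, then $\qpp{\sigma_1,\dots,\sigma_n}\subsetneq\qpp{\rho}$.
\item If $\rho=(x^i=y^i\lor u^j=v^j)$ with $i\ne j$, then
\[
\qpp{\rho}=\qpp{\,x^i=y^i\lor y^i=z^i,\ \ x^i+y^i=u^j+v^j\,},
\]
and neither of the two relations on the right generates $\rho$ alone.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:min} is deferred to Section~\ref{sec:deferred}. For Theorem~\ref{thm:main} we need two lemmata.

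\begin{lemma}\label{lem:affine}
Let $\rho$ be an $n$-ary relation without dummy variables. Suppose that some $\bs a\notin\rho$ belongs to every relation in $\pp{\rho}$ that properly contains $\rho$. Then the complement $N$ of $\rho$ is an affine subspace of $\{0,1\}^n$.
\end{lemma}

\begin{proof}
The relation $\exists x_i\,\rho$, with $x_i$ put back as a dummy variable, properly contains $\rho$. It therefore contains $\bs a$, which means that $\bs a+\bs e_i\in\rho$.

Let $H$ be the set of maps $\psi(\bs x)=(\psi_1(x_1),\dots,\psi_n(x_n))$ such that $\psi(\rho)\subseteq\rho$, and fix $\bs b\in N$. Writing $z_{i,0},z_{i,1}$ for the values of $\psi_i$, we see that $\{\psi(\bs b)\mid\psi\in H\}$ is defined by
\[
\exists\bs z\ \bigwedge_{\bs c\in\rho}\rho(z_{1,c_1},\dots,z_{n,c_n})\ \land\ \bigwedge_{i=1}^n x_i=z_{i,b_i}.
\]
This relation contains $\rho$ (take constant maps) and $\bs b$ (take the identity). Hence $\psi(\bs b)=\bs a$ for some $\psi\in H$.

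Each $\psi_i$ is a permutation or the constant $a_i$, so $\psi_i\circ\psi_i$ is the identity or the constant $a_i$. If some $\psi_i$ were constant, $\psi\circ\psi$ would send $\bs a+\bs e_i\in\rho$ to $\bs a\notin\rho$. Thus $\psi$ is the translation by $\bs a+\bs b$. Being a bijection that maps $\rho$ into itself, it also maps $N$ into itself. So $\bs a+\bs b+\bs c\in N$ for all $\bs b,\bs c\in N$, and $\bs a+N$ is a linear subspace.
\end{proof}

\begin{lemma}\label{lem:switch}
If $\exists x\,\alpha(x,\bs z)$ holds for all $\bs z$, and $w$ is a new variable, then for every formula $\gamma$,
\[
\alpha(x,\bs z)\lor\gamma\quad\iff\quad\exists w\ \alpha(w,\bs z)\land(w=x\lor\gamma).
\]
\end{lemma}

\begin{proof}
If $\gamma$ holds, both sides are true. Otherwise both sides say $\alpha(x,\bs z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $C=\pp{Q\cap\CR^k}\subseteq Q$ and suppose that $C\ne Q$. Among the relations in $Q\setminus C$ of least arity $n$, choose one, $\rho$, that is maximal under inclusion. Then $n\ge1$, and $\rho$ is not canonical and has no dummy variables. In particular, $\rho$ is not empty.

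The intersection of all members of $C$ that contain $\rho$ lies in $C$, so it contains a tuple $\bs a\notin\rho$. Every member of $Q$ that properly contains $\rho$ lies in $C$, and hence contains $\bs a$. By Lemma~\ref{lem:affine}, the complement of $\rho$ is an affine subspace. We solve its equations for pivot variables $x_1,\dots,x_m$ in terms of the remaining variables $\bs y$ and negate. This gives
\[
\rho=\lambda_1\lor\dots\lor\lambda_m,\qquad \lambda_t=\bigl(x_t=\ell_t(\bs y)\bigr),
\]
where $m\geq 1$ and the $\ell_t$ are affine functions. We show that $\rho\in C$, a contradiction.

\medskip\noindent\textbf{Case 1: $m=1$.}
After renaming the variables, $\rho$ is $x_1+\dots+x_n=b$. It is neither an equality within one sort nor of type (c4), (c6) or (c7). So $n\ge3$ and two variables, say $x_1$ and $x_2$, have the same sort. The formula
\[
\exists x_2\,\exists x_4\dots\exists x_n\ \rho(u,x_2,p,x_4,\dots,x_n)\land\rho(v,x_2,q,x_4,\dots,x_n)
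\]
defines $u+v=p+q$, which has type (c5) and therefore lies in $C$. Identifying $x_1$ with $x_2$ in $\rho$ gives $x_3+\dots+x_n=b$, which lies in $C$ because its arity is smaller than $n$. Hence $C$ contains
\[
\rho=\exists w\ (x_1+x_2=x_3+w)\land(w+x_4+\dots+x_n=b).
\]

\medskip\noindent\textbf{Case 2: $m\ge2$.}
Quantifying $x_t$ universally deletes the disjunct $\lambda_t$. So the disjunction of any of the $\lambda_t$ lies in $Q$, and it lies in $C$ as soon as one of them is omitted. Apply Lemma~\ref{lem:switch} with $\alpha=\lambda_1\lor\dots\lor\lambda_{m-1}\in C$, $x=x_1$ and $\gamma=\lambda_m$. It remains to show that, for some numbering of the disjuncts, $C$ contains
\[
\sigma=(u=v\lor\lambda_m),\qquad\text{where $u,v$ have the sort of $x_1$.}
\]
If some $\ell_t$ is nonconstant, we number the disjuncts so that $\ell_1$ is nonconstant. Write $\theta(x_1,x_m,\bs y)$ for $\lambda_1\lor\lambda_m$.

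\smallskip\noindent\emph{(a) All $\ell_t$ are constant.}
Since $\rho$ is not of type (c7), we may assume that $\lambda_1$ is $x_1=0$ and $\lambda_2$ is $x_2=1$, with $x_1,x_2$ of the same sort. Since $\rho$ is not of type (c1), we have $m\ge3$. Then
\[
\sigma=(u=0\lor v=1\lor\lambda_m)\land(v=0\lor u=1\lor\lambda_m)
\]
lies in $Q$ and has type (c2).

\smallskip\noindent\emph{(b) $\ell_1$ is nonconstant and $\ell_m$ is constant.}
As $\ell_1$ takes both values,
\[
\sigma=\exists\bs y\ \theta(u,x_m,\bs y)\land\theta(v,x_m,\bs y).
\]
Again $\sigma$ lies in $Q$ and has type (c2).

\smallskip\noindent\emph{(c) $\ell_1$ and $\ell_m$ are nonconstant.}
By distributivity, the formula
\begin{equation}\label{eq:double}
\exists\bs y\ \theta(u,p,\bs y)\land\theta(u,q,\bs y)\land\theta(v,p,\bs y)\land\theta(v,q,\bs y)
\end{equation}
says that $u=v=\ell_1(\bs y)$ or $p=q=\ell_m(\bs y)$ for some $\bs y$. So it defines $\tau=(u=v\lor p=q)$, and $\tau\in Q$. If $x_1$ and $x_m$ have different sorts, $\tau$ has type (c3). If they have the same sort, identifying $v$ with $q$ in $\tau$ gives the relation $x_1=y\lor x_m=y$ of type (c3), and \eqref{eq:double} with this relation in place of $\theta$ defines $\tau$ again. Either way $\tau\in C$. Finally, Lemma~\ref{lem:switch} with $\alpha=\lambda_m\in C$ gives
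\[
\sigma=\exists w\ \bigl(w=\ell_m(\bs y)\bigr)\land\tau(u,v,w,x_m)\in C.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:arity}
Each canonical relation used in this proof has arity at most $n$, or is a four-ary relation of type (c3) or (c5). Fix $r$, generate $C$ only by those members of $Q\cap\CR^k$ that have arity at most $r$ or are four-ary of type (c3) or (c5), and consider only counterexamples of arity at most $r$. The same proof then shows that this smaller $C$ contains every member of $Q$ of arity at most $r$.
\end{remark}

\section{Lattice of multi-sorted clones}\label{sec:lattice}

The following deduction is that of \cite[Section~5]{DZ}. It uses two classical facts. First, a $k$-operation that preserves all relations preserved by a set $\mathcal F$ belongs to the $k$-clone generated by $\mathcal F$ \cite{Geiger,BKKR,Romov}. Second, descending chains of downsets of $\N_0^d$ stabilize, which is Dickson's lemma \cite{Dickson}.

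\begin{corollary}[Taimanov]
Every $k$-clone on $\{0,1\}$ is finitely generated.
\end{corollary}

\begin{proof}
There are countably many $k$-operations, so it suffices to show that every chain $\mathcal C_1\subseteq\mathcal C_2\subseteq\dots$ of $k$-clones stabilizes. We use induction on $k$.

Let $Q_t$ be the set of relations preserved by all surjective members of $\mathcal C_t$. By Observation~\ref{obs:pres}, the $Q_t$ form a descending chain of quantified relational clones. Encode a relation of type (c7) by counting its disjuncts $x=0$ and $x=1$ in each sort. Since $\forall$ deletes a disjunct, the codes arising from $Q_t$, together with $\bs 0$, form a downset of $\N_0^{2k}$. There are only finitely many other canonical relations, so $Q_t\cap\CR^k$ stabilizes. By Theorem~\ref{thm:main} so does $Q_t$, and hence so does the set of surjective members of $\mathcal C_t$.

Now fix a sort $s$ and a value $b$, and consider the members of $\mathcal C_t$ whose $s$-th component is the constant $b$. If $k=1$, then $\mathcal C_t$ contains all such operations or none. If $k\ge2$, deleting the $s$-th component turns them into a set $\mathcal D_t$ of $(k-1)$-operations. The property of having $s$-th component $b$ passes from $\bs f$ to every composition $\bs f(\bs g_1,\dots,\bs g_n)$. So $\mathcal D_t$ contains all projections or none, and adding the projections makes it a $(k-1)$-clone. By induction, $\mathcal D_t$ stabilizes.
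\end{proof}

\section{Deferred proofs}\label{sec:deferred}

\subsection{Separating operations}

For $\rho\in\CR^k$, let $B(\rho)$ be the set of canonical relations in $\qpp{\rho}$ that are not similar to $\rho$.

\begin{lemma}\label{lem:sep}
If $\rho\in\CR^k$ is not a two-sorted relation of type \textup{(c3)}, then $\rho\notin\qpp{B(\rho)}$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:pres}, it suffices to find a surjective $\bs g$ that preserves every $\tau\in B(\rho)$ and violates $\rho$. Exchanging $0$ and $1$ within one sort respects definability and the seven types. So if $\rho$ has type (c2), (c6) or (c7), we may assume that its constants are $0$. A relation of type (c7) with all constants $0$ is called a \emph{negative clause}.

A Boolean function $f$ will also stand for the $k$-operation $(f,\dots,f)$. We write $f_s$ for the $k$-operation with $f$ in sort $s$ and the first projection in all other sorts. In particular, $\neg_s$ negates sort $s$. We write $\pi_s$ for $f_s$ with $f(x,y)=y$. These operations act on canonical relations as follows.
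\begin{center}\small
\begin{tabular}{l|l}
operation & canonical relations it preserves\\ \hline
$x+y+z$ & (c4), (c5), (c6), and the unary ones\\
$x+y$ & (c5), (c6) with $b=0$, and $x=0$\\
$x\land y$ & (c1), (c2) with $b=0$, binary (c6) with $b=0$,\\
 & \quad and (c7) with at most one constant equal to $1$\\
majority & those of arity at most $2$\\
$\neg_s$ & (c3), (c4), (c5), (c2) with $i=s\ne j$, and those without sort $s$\\
$\pi_s$ & those that do not involve $s$ together with another sort
\end{tabular}
\end{center}
The first three rows list the affine, the linear and the Horn relations, and the row for $\neg_s$ is immediate. For the other two rows, note that every proper projection of a canonical relation is full. A relation preserved by the majority function is determined by its binary projections. A relation preserved by $\pi_s$ is the product of its projections to sort $s$ and to the other sorts.

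Every surjective operation that preserves $\rho$ also preserves each $\tau\in B(\rho)$. If $\rho$ does not involve sort $s$, it is preserved by all $f_s$. A relation $\tau\in B(\rho)$ involving $s$ would then involve only $s$, because of $\pi_s$, and would be preserved by negation and conjunction. The table excludes this. Thus $\tau$ involves only sorts of $\rho$.

In each row of the next table, the operations in the second column preserve $\rho$. By the first table, they force every $\tau\in B(\rho)$ to be as in the third column. The last column then gives $\bs g$.
\begin{center}\small
\begin{tabular}{l|l|l|l}
$\rho$ & preserved by & every $\tau\in B(\rho)$ & $\bs g$\\ \hline
(c1) & majority, $x\land y$, $x\lor y$ & is unary & $x+y+z$\\
(c2), $i=j$ & $x\land y$ & is (c1), $x=1$, or & $x\land(y\lor z)$\\
 & & \quad a negative clause & \\
(c2), $i\ne j$ & $\neg_i$, $x\land y$ & avoids sort $i$ & $\pi_i$\\
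(c3), one sort & $\neg_i$ & is (c4) or (c5) & $x+y+z$\\
(c4) & $\neg_i$, majority & (there is none) & $x\land y$\\
(c5), $i=j$ & $\neg_i$, $x+y$ & (there is none) & $x\land y$\\
(c5), $i\ne j$ & $\neg_i$, $\neg_j$, $x+y$ & has one sort & $\pi_i$\\
(c6) & $x+y$, $\neg_s\circ\neg_t$ & is (c5) & $\neg_{s_1}$
\end{tabular}
\end{center}
Three rows need a comment. For (c1), the operation $x\lor y$ excludes $x=0\lor y=0$. For (c2) with $i=j$, the function $x\land(y\lor z)$ is monotone, idempotent and at most $x$, so it preserves $B(\rho)$. It sends the tuples $111$, $001$, $100$ of $\rho$ to $101\notin\rho$. For (c6), $s$ and $t$ range over distinct sorts of $\rho$, which excludes the unary relations and the relations (c6) on fewer sorts.

It remains to treat a negative clause $\rho$. It is preserved by every $k$-operation whose components are at most their first argument. Among these are $x\land y$ and all $h_s$, where $h(x,y)=x\land\neg y$. Apart from the negative clauses, every relation in the row of $x\land y$ is violated by some $h_s$:
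\begin{itemize}
\item for (c1), apply $h_i$ to $11$ and $01$;
\item for (c2), apply $h_i$ to $111$ and $010$;
\item for binary (c6), apply $h_{s_1}$ to $11$ and $11$;
\item for (c7) with a disjunct $x^s=1$, apply $h_s$ to two all-one tuples.
\end{itemize}
So every $\tau\in B(\rho)$ is a negative clause. Let $\bs m(\tau)\in\N_0^k$ count its variables of each sort.

We use a sorted variant of the threshold functions that separate the infinite chains in Post's lattice. For nonzero $\bs l\in\N_0^k$, let $\bs g_{\bs l}$ have $l_1+\dots+l_k$ argument positions, of which $l_s$ are labelled $s$. If $l_s>0$, let $\bs g_{\bs l}^{(s)}(\bs z)=1$ exactly when $\bs z$ has a single zero and its position is labelled $s$. If $l_s=0$, let $\bs g_{\bs l}^{(s)}$ be the conjunction of all arguments. Then $\bs g_{\bs l}$ is surjective.

This operation violates a negative clause $\tau$ if and only if there is a matrix, with a row for each variable of $\tau$, in which every row is mapped to $1$ and every column contains a zero. A row of sort $s$ can supply only one zero, and only in a column labelled $s$. So such a matrix exists if and only if $\bs l\le\bs m(\tau)$.

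If $\tau\in B(\rho)$, then $\bs g_{\bs m(\tau)}$ violates $\tau$ and therefore violates $\rho$. Hence $\bs m(\tau)\le\bs m(\rho)$, and the two vectors differ because $\tau$ is not similar to $\rho$. Consequently $\bs g_{\bs m(\rho)}$ preserves $B(\rho)$ and violates $\rho$.
\end{proof}

\subsection{Minimality of canonical relations}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
(1) Let $\rho'\in\qpp{\rho}$ have smaller arity than $\rho$. If $\rho$ is not a four-ary relation of type (c3) or (c5), then $\rho'\in\pp{B(\rho)}$ by Remark~\ref{rem:arity}, and Lemma~\ref{lem:sep} gives $\rho\notin\qpp{\rho'}$.

Otherwise $\rho'$ has at most three variables and is preserved by every $\neg_s$. A variable that is alone in its sort is therefore dummy, so all non-dummy variables of $\rho'$ have the same sort. If $\rho$ has two sorts $i,j$, then $\pi_i$ preserves $\rho'$ and violates $\rho$. If $\rho$ has one sort, it is of type (c5), so $\rho'$ is also preserved by $x+y$. Then $\rho'$ is empty or a linear subspace containing the all-one tuple. Every equation of such a subspace has an even number of variables, which here means at most two. Thus $x\land y$ preserves $\rho'$ and violates $\rho$.

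(2) Every canonical relation in $\qpp{\sigma_t}$ belongs to $B(\rho)$. By Theorem~\ref{thm:main}, all $\sigma_t$ lie in $\qpp{B(\rho)}$, and by Lemma~\ref{lem:sep} this set does not contain $\rho$.

(3) Put $\sigma_1=(x^i=y^i\lor p^i=q^i)$ and $\sigma_2=(x^i+y^i=u^j+v^j)$. As in Case 2(c), $\sigma_1$ and $x^i=y^i\lor y^i=z^i$ define each other. We have
\[
\sigma_1=\forall u\,\forall v\,\exists w\ \rho(x,y,u,w)\land\rho(p,q,w,v).
\]
Since $x\ne y$ is equivalent to $\forall z\ x=z\lor z=y$, inequality in sort $i$ lies in $\qpp{\rho}$. By symmetry, so does inequality in sort $j$. Hence $\qpp{\rho}$ contains
\[
\sigma_2=\bigl(\exists w\ \rho(x,y,u,w)\land w\ne v\bigr)\land\bigl(\exists w'\ \rho(x,w',u,v)\land w'\ne y\bigr).
\]
Conversely,
\[
\rho=\exists p\,\exists q\ \sigma_1(x,y,p,q)\land\sigma_2(p,q,u,v).
\]
Finally, $\pi_i$ preserves $\sigma_1$ and $x+y+z$ preserves $\sigma_2$, while both operations violate $\rho$.
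\end{proof}

\begin{remark}
The discrepancy with \cite[Theorem~3.3(2)]{DZ} comes from the row of \cite[Table~1]{DZ} for the two-sorted relations (c3). That row omits the equations involving both sorts, such as $\sigma_2$. The generation theorem is unaffected. Since the last displayed formula uses no universal quantifier, Theorem~\ref{thm:main} remains true when these relations are deleted from the list.
\end{remark}

\end{document}
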